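# Fault-tolerant Floquet codes with linear distance on trivalent graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An economical quantum memory should store many qubits at a large distance while asking little of the hardware. Hyperbolic Floquet codes reach an encoding rate of $1/8$ with two-body measurements, qubit connectivity three and a schedule of period three, but their distance is at most logarithmic in the number $n$ of qubits. We construct "layered Floquet codes," which meet the same three requirements and have distance linear in $n$ at every rate below $1/4$. These codes contain unprotected gauge qubits. Period four allows every rate below $1/2$, and period five does so without gauge qubits. For all three families we prove a threshold for a linear-time decoder, with a failure probability exponentially small in $n$. The rates are optimal among schedules that pair up all qubits in every round. In particular, at period three any fixed rate above $1/4$ forces distance $O(\log n)$, whatever the graph and the measurement bases.

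## 1 Introduction

The cost of quantum error correction depends both on the parameters of a code and on the operations needed to run it. The honeycomb Floquet code [1, 2] needs very few operations: each qubit has three neighbors, and three rounds of two-body measurements are repeated indefinitely. However, it stores only two logical qubits. Fahimniya et al. [3] ran this schedule on octagonal hyperbolic lattices, obtaining rate $1/8+2/n$ and numerical evidence of a threshold. Related constructions appear in Refs. [4–6]. All are based on surface codes, and at constant rate their distance is $O(\log n)$.

Quantum low-density parity-check (LDPC) codes can have constant rate and linear distance [7, 8], and several methods reduce their checks to small measurements. Distance-preserving Floquetification [9] (see also [10]) carries these parameters over to circuits of one- and two-qubit operations, with auxiliary qubits and a period that grows with the check weight. Wire codes [11] have degree three but checks of weight three. Stairway codes [12] and their multicycle extension [13] use only pair measurements, and their distances are found numerically. The former have period 24 and connectivity 10. Static CSS subsystem codes with weight-two checks obey $d\le\sqrt n$ [14]. These results leave open whether the operations of the honeycomb code can support linear distance, and at what rate.

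Here we answer both questions. Call a Floquet code a *pair code* if every round divides the qubits into pairs and measures a weight-two Pauli operator on each pair. The codes of Ref. [3] are pair codes of period $T=3$. Throughout, $n$ counts all physical qubits, $k$ counts only protected logical qubits, and $d$ is the spacetime distance, which accounts for measurement errors.

| Code | Period | Connectivity | Rate | Distance | Gauge qubits |
|---|---|---|---|---|---|
| Hyperbolic [3] | 3 | 3 | $1/8+2/n$ | $O(\log n)$ | none |
| Layered | 3 | 3 | any $R<1/4$ | $\Theta(n)$ | allowed |
| Layered | 4 | 3 | any $R<1/2$ | $\Theta(n)$ | allowed |
| Layered | 5 | 3 | any $R<1/2$ | $\Theta(n)$ | none |

*Table 1. Hyperbolic and layered pair codes.*

**Theorem 1.** *For each layered row of Table 1 and each $R$ in its range, there are $\eta>0$ and an infinite family of such codes, with only $XX$ and $ZZ$ checks, satisfying $k\ge Rn$ and $d>\eta n$. A decoder using $O(n)$ operations per round corrects every error of weight at most $\eta n$ per time step. Under local stochastic noise of strength $p\le2^{-4/\eta}$ lasting $t_0$ rounds, it fails with probability at most $(t_0+1)2^{-n}$.*

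**Theorem 2.** *Every pair code with $k\ge1$ and $d\ge3$ has $T\ge3$ and $k\le n/2$. If $T=3$, then*

$$k\le\frac n4+\frac\Delta2,\qquad \Delta=\frac{3n\log_2(n+2)}{d-2}.$$

*If in addition there are no gauge qubits, then $k\le n/6+2\Delta/3$.*

The construction lays the rounds of a long schedule out in space and passes many encoded blocks through them at once. Assigning a qubit to each segment of a circuit goes back to Bacon et al. [15]. Redrawing a circuit as pair measurements along new worldlines is the method of Refs. [12, 16, 17], and transport by repeated measurement is studied in Ref. [18]. The underlying LDPC codes and their decoder come from Refs. [8, 19]. Our contributions are the short schedules, their rates and the matching bounds. The constant $\eta$ is small, so the improvement is asymptotic.

Section 2 defines the codes and their logical operators. Section 3 describes the decoder. Section 4 proves the threshold and the rate bounds, and Section 5 discusses open problems. Supporting lemmas are proved in the appendices.

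## 2 The Layered Floquet Code

**Conventions.** Pauli operators modulo phases form $\mathbb F_2^{2n}$, with symplectic product $\langle\cdot,\cdot\rangle$. We identify an operator of pure $X$ or $Z$ type with its support. A *schedule* is a periodic sequence of rounds $t\in\mathbb Z$, each consisting of Pauli checks with disjoint supports. Let $M_t$ be the span of round $t$. Time step $t$ lies between rounds $t$ and $t+1$.

A *flow*, or Pauli web [16], is a sequence $F=(F_t)$ satisfying

$$F_{t-1},F_t\in M_t^\perp,\qquad F_{t-1}+F_t\in M_t. \tag{1}$$

It describes an operator that survives every round and is updated by measured checks, with its sign tracked from their outcomes. By Eq. (1), $\omega(F,F')=\langle F_t,F'_t\rangle$ does not depend on $t$. A flow with finitely many nonzero values is a *detector*: the outcomes used to update it have a fixed product.

A code with $k$ logical qubits is a schedule together with $2k$ *logical flows* whose matrix of products $\omega$ is invertible. If $S_t$ is the instantaneous stabilizer group (ISG) in the steady state, the code has $n-k-\dim S_t$ *gauge qubits*. As in a subsystem code, these hold no information and need no correction.

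An error is a finitely supported sequence $E=(E_t)$ of Pauli operators, with weight $\sum_t|E_t|$. It flips the sign of $F$ exactly when $\langle E,F\rangle:=\sum_t\langle E_t,F_t\rangle=1$. A wrong outcome is equivalent to an anticommuting single-qubit error just before and just after the check. The distance $d$ is the least weight of an error that flips a logical flow but no detector (compare Ref. [20]). It is at most the distance at any single time step.

A *lift* from one schedule to another is a linear map $\Lambda$ from $X$-type or $Z$-type flows of the first to flows of the second. We require it to be given by a matrix with $O(1)$ ones in each row and column, relating time $t$ only to times $\alpha t+O(1)$ for a fixed $\alpha>0$. Constants may depend on $R$, but not on the block length. Lifts compose, and they send detectors to detectors.

**Outer Code.** We use the following result on quantum Tanner codes [8] and their sequential single-shot decoder [19, Secs. 2.3 and 3.2]. Let $|a|_{\rm red}$ denote the least weight of $a$ modulo stabilizers.

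*For every $\rho<1$ there are constants $w,\beta,\gamma>0$ and an infinite family of $[[N,K]]$ CSS codes with $K\ge\rho N$, whose generator weights and qubit degrees are at most $w$. For an $X$ error $a$ and a syndrome error $\delta$ with $|a|_{\rm red},|\delta|\le\gamma N$, an $O(N)$-time algorithm maps $H_Za+\delta$ to a correction $\hat a$ with*

$$|a+\hat a|_{\rm red}\le\beta|\delta|. \tag{2}$$

*The same holds with $X$ and $Z$ exchanged.*

Greedy coloring divides the generators of each type into $\chi=w^2$ classes, each with disjoint supports. The *outer schedule* measures the $Z$ classes in turn and then the $X$ classes. Its logical flows are constant in time and equal to a basis of logical $X$ and $Z$ operators.

**Parent Schedule.** We first convert the outer schedule into a pair code of long period. Fix $\ell\ge2$ and replace each outer qubit $v$ by a ring of qubits $(v,i)$, $i\in\mathbb Z_{2\ell}$. Call the bond $b_i=\{i,i+1\}$ even or odd according to $i$. Round $\mathsf X_0$ measures $XX$ on all even bonds, and round $\mathsf Z_0$ measures $ZZ$ on all odd bonds.

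Order the support of each generator cyclically, writing $v^+$ for the successor of $v$. For $1\le r\le\chi$, round $\mathsf Z_r$ measures $ZZ$ on the pairs

$$\{(v,i+1),(v^+,i)\}, \tag{3}$$

for every $Z$ generator $h$ of class $r$, every $v\in h$ and every even $i$. On the remaining rings it acts as $\mathsf Z_0$. Round $\mathsf X_r$ is defined in the same way, using $XX$, the $X$ generators, odd $i$ and $\mathsf X_0$. On the set $h\times b_i$, the pairs (3) alternate with bonds around a single cycle, as the checks do around a honeycomb plaquette.

The *parent schedule* has period $4\chi+2$ and reads

$$\mathsf X_0,\mathsf Z_1,\mathsf X_0,\dots,\mathsf Z_\chi,\mathsf X_0,\quad \mathsf Z_0,\mathsf X_1,\mathsf Z_0,\dots,\mathsf X_\chi,\mathsf Z_0. \tag{4}$$

**Lemma 1** (Appendix B). *The parent is a pair code with $m=2\ell N$ physical qubits, $k_0=(\ell-1)K$ logical qubits and no gauge qubits. Its logical flows are the images of the outer logical flows under $2\ell-2$ lifts.*

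Write $\mu_j$ for the matching measured in parent round $j$ and $\sigma_j$ for its type, which is $X$ for odd $j$ and $Z$ for even $j$.

**Lattice and Measurement Protocol.** Fix a multiple $P$ of $4\chi+2$. The lattice has $P$ layers, indexed by $j$ modulo $P$, each a copy of the $m$ parent qubits. In layer $j$, draw $\mu_j$ in blue with type $\sigma_j$, and $\mu_{j+1}$ in red with type $\sigma_{j+1}$. These two matchings form even cycles. We can therefore label the qubits *forward* or *backward* so that each red or blue edge has one end of each kind.

A check $e\in\mu_j$ now occurs twice, in red in layer $j-1$ and in blue in layer $j$. Let $e^-$ be the forward end of its red copy and $e^+$ the backward end of its blue copy. Join them by a green edge of type $\sigma_j$. Every qubit has one edge of each color, and the three edges belonging to $e$ form a red–green–blue path of a single type.

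*Period three.* Measure the red, green and blue edges in turn, each with $XX$ or $ZZ$ according to its type.

*Period four.* Let rounds $0,1,2,3$ be green, blue, blue, red. Add a twin lattice that has $X$ and $Z$ exchanged and runs two rounds late. Fix $s\ge1$, and replace each green edge $e^-e^+$ and its twin by one shared chain of new qubits $q_1,\dots,q_{4s}$.

Let $\sigma$ be the type of $e$ and $\bar\sigma$ the other type. For $0\le i\le4s$, measure $q_iq_{i+1}$ with type $\sigma$ in rounds $t\equiv i$ and with type $\bar\sigma$ in rounds $t\equiv i+2\pmod4$. Here $q_0,q_{4s+1}$ stand for $e^-,e^+$ in checks of type $\sigma$, and for their twins in checks of type $\bar\sigma$.

*Period five.* Keep the period-four graph. The chains perform their steps $0,1,2,3$ and then repeat step 3, which involves no layer qubit. Layer $j$ meets the chains in round 0. In rounds 1 to 4 it measures

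$$\text{red with }\sigma_{j+1},\quad\text{red with }\sigma_j,\quad\text{blue with }\sigma_{j+1},\quad\text{blue with }\sigma_j.$$

The twin again has $X$ and $Z$ exchanged and runs two rounds late.

In all three protocols, each round is a perfect matching and each qubit has at most three neighbors.

**Spacetime Structure.** An *event* is one execution of a check. A *segment* is one qubit during one time step, so it joins two events. Segments joining events of the same type group the events into connected *clusters*. The *reduced graph* has the clusters as vertices, and joins two of them when an odd number of segments run between them.

A *$Z$ pattern* is a binary function on the $X$ clusters whose sum over the neighbors of each $Z$ cluster is zero. We define $X$ patterns symmetrically. The next lemma is the flow form of the fusion and Hopf rules of the ZX calculus.

**Lemma 2** (Appendix A). *Consider a schedule of perfect matchings of $XX$ and $ZZ$ checks whose clusters have bounded size. The following hold, also with $X$ and $Z$ exchanged.*

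1. *A $Z$ flow is constant on the segments touching each $X$ cluster, and these constants form a $Z$ pattern.*
2. *Every $Z$ pattern comes from a $Z$ flow, each entry of which is a fixed sum of $O(1)$ nearby pattern values.*
3. *Let a $Z$ flow $z$ and an $X$ flow $x$ have patterns $c$ and $c'$. For any cut of the reduced graph separating the distant past from the distant future, $\omega(z,x)=\sum c(u)c'(v)$, summed over the edges $uv$ of the cut.*

In the parent, every event is its own cluster. We now compute the reduced graphs of the three protocols. Below, $e\in\mu_j$ and $f\in\mu_{j+1}$ are adjacent in the parent's reduced graph, and $\tau$ counts periods.

For $T=3$, the three events on the path of $e$ in period $\tau$ form a cluster $(e,\tau)$. The qubit of layer $j$ common to $e$ and $f$ visits $(f,\tau),(e,\tau),(f,\tau+1)$ in order. The edges are therefore

$$(e,\tau)\sim(f,\tau+s),\qquad(e,\tau)\sim(f,\tau+s+1), \tag{5}$$

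where we set $s=0$.

For $T=4$, the cluster $(e,\tau)$ consists of the red event in round $4\tau-1$, the events on $q_iq_{i+1}$ in rounds $4\tau+i$, and the two blue events in period $\tau+s$. The layer qubits again give Eq. (5). Each chain qubit gives one segment from $(e,\tau)$ to its twin cluster, and one from that cluster to $(e,\tau+1)$. These cancel because the chain has even length. The reduced graph thus consists of two disjoint copies of the graph (5), with opposite types.

For $T=5$, the cluster $(e,\tau)$ consists of the chain events of type $\sigma$ leading from $e^-$ in round $5\tau$ to $e^+$ in round $5(\tau+s)$, the red event in round $5\tau+1$, and the blue event in round $5(\tau+s)-1$. The chain segments cancel as before. Within a layer, the segments between the two red rounds come in parallel pairs and cancel, as do those between the two blue rounds. The layer events of rounds 2 and 3 hence form finite components.

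Each layer qubit has just one further segment per period between different clusters. It follows round 0 for a backward qubit and precedes round 0 for a forward qubit. In both cases it gives

$$(e,\tau)\sim(f,\tau+s). \tag{6}$$

Apart from the finite components, the reduced graph consists of two disjoint copies of the graph (6).

**Logical Operators.** For $T=3$ or $4$, put $Q=(2s+1)P$. Given a cluster $(e,\tau)$ with $e\in\mu_j$, choose the unique integer representative of $j$ modulo $P$ for which

$$\theta=2\tau-(2s+1)j\in\{0,\dots,Q-1\}.$$

Label the cluster $[e,\theta]$, where $e$ now denotes an event in round $j\in\mathbb Z$ of the parent. Note that $\theta\equiv j\pmod2$. For $1\le\theta\le Q-2$, Eq. (5) says that the neighbors of $[e,\theta]$ are exactly the clusters $[f,\theta\pm1]$, with $f$ any neighbor of $e$ in the parent.

For odd $\theta$ in this range, copy a $Z$ pattern of the parent onto the clusters labeled $\theta$, and put zero elsewhere. The sum around $[f,\theta\pm1]$ equals the parent's sum around $f$, and no other cluster has a nonzero neighbor. The result is therefore a $Z$ pattern. For even $\theta$, do the same with $X$ patterns.

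Lemma 2 turns these maps into lifts $\Lambda_\theta$. Cutting between $j\le0$ and $j\ge1$ gives

$$\omega(\Lambda_\theta z,\Lambda_{\theta'}x)=\begin{cases}\omega(z,x),&|\theta-\theta'|=1,\\0,&\text{otherwise.}\end{cases} \tag{7}$$

The coefficients in Eq. (7) form a square bidiagonal matrix of size $Q/2-1$ with unit diagonal, which is invertible. The lifted logical flows therefore define $(Q/2-1)k_0$ logical qubits. For $T=4$, the twin supplies as many again, and its flows commute with these by Lemma 2.

For $T=5$, choose instead the representative of $j$ for which $\theta=\tau-sj\in\{0,\dots,sP-1\}$. The edges (6) preserve $\theta$. Including the twin, we obtain $2sP$ disjoint copies of the parent's reduced graph. Copying patterns onto each of them gives lifts and defines $2sPk_0$ logical qubits.

**Instantaneous Stabilizer Group.** Flows also determine the size of the ISG.

**Lemma 3** (Appendix A). *The rank of $\omega$ on the space of all flows is $2(n-\dim S_t)$.*

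For $T=5$, choose a cut that splits none of the finite components. By Lemma 2, $\omega$ is the sum of $2sP$ copies of the parent's form, each of rank $2k_0$. Hence $n-\dim S_t=2sPk_0=k$, and there are no gauge qubits. For $T=3$ and $4$, any further qubits left free by the ISG are treated as gauge qubits.

**Code Family.** Each lattice has $Pm$ qubits, and the $Pm/2$ chains have $4s$ qubits each. Table 2 collects the parameters.

| $T$ | $n$ | $k$ |
|---|---|---|
| 3 | $Pm$ | $(P/2-1)k_0$ |
| 4 | $2(s+1)Pm$ | $((2s+1)P-2)k_0$ |
| 5 | $2(s+1)Pm$ | $2sPk_0$ |

*Table 2. Parameters of the layered codes.*

The parent has rate $k_0/m\ge\frac\rho2(1-1/\ell)$. Choose $\rho$ close to one, and then choose $\ell$, $P$ and (for $T\ge4$) $s$ to be large constants. The rate then exceeds any prescribed $R<1/4$ for $T=3$, and any $R<1/2$ for $T=4,5$. In each case $n=\Theta(N)$, and the logical flows are images of the outer logical flows under a constant number of lifts.

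## 3 Error Model and Decoding Method

**Error Model.** A faulty check may suffer arbitrary Pauli errors on its two qubits, before and after the measurement, and may report a wrong outcome. Noise is *local stochastic* of strength $p$ if any given $r$ check executions are all faulty with probability at most $p^r$. This includes the entangling measurement model of Refs. [2, 3]. It also includes the phenomenological model of Ref. [3], with $p$ replaced by $3p$. As is usual for a memory, the noisy rounds are preceded and followed by noiseless ones.

**Decoding the Outer Schedule.** We follow the multi-round argument of Ref. [19]. Suppose that at most $\eta_0N$ single-qubit $X$ errors occur per time step, where

$$\eta_0=\frac{\gamma}{2\chi(\beta w+w+1)}.$$

At most $B=2\chi\eta_0N$ errors then occur per period.

For each $Z$ generator $h$, the flow equal to $h$ between two successive measurements of $h$ is a detector. Running sums of these detector values give, in period $\tau$, a syndrome

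$$u_\tau=H_Za_\tau+\delta_\tau.$$

Here $a_\tau$ is the error accumulated before the period. The term $\delta_\tau$ comes from errors within the period, so $|\delta_\tau|\le wB\le\gamma N$.

The decoder keeps an estimate $\hat a_\tau$, initially zero. It applies the algorithm of Eq. (2) to $u_\tau+H_Z\hat a_{\tau-1}$ and adds the output to the estimate. If $|a_{\tau-1}+\hat a_{\tau-1}|_{\rm red}\le\beta wB$, then

$$|a_\tau+\hat a_{\tau-1}|_{\rm red}\le(\beta w+1)B\le\gamma N.$$

Equation (2) then gives $|a_\tau+\hat a_\tau|_{\rm red}\le\beta|\delta_\tau|\le\beta wB$, so the bound holds for all $\tau$.

In the first noiseless period after the errors end, $\delta_\tau=0$, and $a_\tau+\hat a_\tau$ is a stabilizer. The estimate thus determines the flip of every logical $Z$ flow. Errors of type $Z$ are treated in the same way.

**Decoding the Layered Code.** Let $\Lambda$ be one of the lifts from the outer schedule to the layered code. Transposing its matrix maps an error $E$ of the layered code to an outer error $\Lambda^*E$ with

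$$\langle E,\Lambda F\rangle=\langle\Lambda^*E,F\rangle,\qquad\max_t|(\Lambda^*E)_t|\le\kappa\max_t|E_t|, \tag{8}$$

where $\kappa$ is a constant. For every outer detector $D$ used above, $\Lambda D$ is a detector of bounded size. By Eq. (8), its observed value is the value of $D$ under $\Lambda^*E$.

We run one outer decoder for each lift, feeding it these values. Set $\eta=\eta_0N/(\kappa n)$, a positive constant. If $|E_t|\le\eta n$ for every $t$, all these decoders succeed, and Eq. (8) gives the flip of every logical flow of the layered code. Maintaining the estimates takes $O(n)$ operations per round. They serve as a Pauli frame, so no correction is applied to the qubits.

## 4 Fault-Tolerant Memory Threshold

**Distance and Logical Error Rates.** An error of weight at most $\eta n$ that flips no detector gives the decoder the same input as no error. The decoder is correct in both cases, so this error flips no logical flow. Hence $d>\eta n$.

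Under stochastic noise, failure requires $|E_t|>\eta n$ for some $t$. More than $\eta n/2$ of the $n$ checks in rounds $t$ and $t+1$ must then be faulty. A union bound over time steps and subsets of checks gives, for $t_0$ noisy rounds,

$$p_L\le(t_0+1)\,2^np^{\eta n/2}\le(t_0+1)\,2^{-n}\qquad\text{if }p\le2^{-4/\eta}.$$

Here $p_L$ is the probability that any logical operator fails. This completes the proof of Theorem 1.

**Optimality of the Rates.** We now prove Theorem 2, allowing arbitrary weight-two Pauli checks. Let $L_t$ be the span of the logical flows at time $t$. It is nondegenerate of dimension $2k$, so it intersects trivially any subspace orthogonal to it. In particular $L_t\oplus M_t\subseteq M_t^\perp$. Since $\dim M_t=n/2$, this gives $k\le n/2$.

Let $T=3$. Call a qubit *frozen* if all three of its checks act on it by the same Pauli operator, and let $A$ be the span of these single-qubit operators. Put

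$$G=M_0+M_1+M_2+A,\qquad C=G^\perp.$$

Let $C_0$ be the span of the elements of $C$ of weight less than $d$. It contains $A$.

**Lemma 4** (Appendix C). *We have $\dim C-\dim C_0\le\Delta$. If two of the three rounds coincide, then $C=C_0$.*

Every value of a detector is a sum of checks. An element of $C$, inserted as an error at one time step, therefore flips no detector. The definition of $d$ now gives $L_t\subseteq C_0^\perp$ for all $t$.

The space $U=M_0+M_1+A$ also lies in $C_0^\perp$, and it is orthogonal to $L_0$. Hence

$$2k\le\dim C_0^\perp-\dim U\le\Delta+\dim G-\dim U\le\Delta+\frac n2.$$

Suppose next that there are no gauge qubits, so that $S_t^\perp=S_t\oplus L_t$. The space $C_0$ is orthogonal to $L_t$, and also to $S_t$, whose elements are sums of checks. Thus $C_0\subseteq S_t$ for every $t$. It follows that $G=M_0+M_1+M_2$, and so $\dim C_0\ge n/2-\Delta$. Repeat the preceding count with $U=M_0+M_1+C_0$. Since $M_2+C_0\subseteq S_2$,

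$$2k\le\Delta+\dim S_2-\dim C_0\le2\Delta+\frac n2-k,$$

which is the stated bound.

Finally, if $T\le2$, define $G$ from the three rounds $M_0,M_1,M_1$. As before $L_0\perp C_0$. Now also $L_0\subseteq C=C_0$, so $k=0$. This proves Theorem 2.

**Comparison to Hyperbolic Floquet Codes.** Repeating a round preserves the ISG, and flows lift by repeating their values. Theorem 1 therefore extends to all longer periods. The supremum of the rates at which pair codes of period $T$ can have linear distance is thus exactly

$$R^*(T)=\begin{cases}0,&T\le2,\\1/4,&T=3,\\1/2,&T\ge4,\end{cases}$$

and connectivity three always suffices.

At the rate $1/8$ of the octagonal codes, the layered codes raise the distance from $O(\log n)$ to $\Theta(n)$ with the same check weight, connectivity and period. Hyperbolic codes built from $g$-gons have rate $1/2-3/g+2/n$ [6], whose limit exceeds $1/4$ for $g\ge14$. At those rates, Theorem 2 shows that every period-three pair code shares their logarithmic ceiling. Among codes without gauge qubits, this already holds for $g\ge10$.

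## 5 Discussion

We have shown that three repeating rounds of pair measurements on a trivalent graph support a memory with constant rate, linear distance and a provable threshold. We have also determined the best possible rate for every period.

The construction requires long-range edges, and its constants are far from practical. We have not simulated it and make no claim about small block lengths. The layering applies to any parent that alternates perfect matchings of $XX$ and $ZZ$ checks, so a search for small parents may be worthwhile. Fault-tolerant preparation, readout and logical gates remain to be designed.

We do not know whether gauge qubits can be avoided at period four, or at period three with rate at most $1/6$. The bounds also assume that every qubit is paired in every round. Schedules with idle qubits or single-qubit measurements may have different critical rates.

## Appendix A: Details of Flows and Clusters

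*Proof of Lemma 2.* A sequence of $Z$ operators assigns a bit to every segment. Equation (1) says that the four bits at an $X$ event are equal, and that the four bits at a $Z$ event sum to zero. The first condition gives constancy on $X$ clusters. Summing the second over a $Z$ cluster cancels its interior segments and leaves the pattern condition. This proves part 1.

Given a pattern, put its values on the segments touching the $X$ clusters. In each $Z$ cluster, fix a spanning tree and put zero on the other interior segments. On each tree segment, put the sum of the boundary values on one side of it. The boundary values have total zero, so the choice of side is immaterial, and every event has even parity. This proves part 2.

For part 3, give each segment the product of its bits in $z$ and $x$. At any event, one factor is constant on the four segments and the other sums to zero. The products therefore sum to zero around every event. Their sum over one time step is $\omega(z,x)$, and moving finitely many events across this cut does not change it. For a cut that splits no cluster, each segment between $u$ and $v$ contributes $c(u)c'(v)$, and parallel pairs cancel. ∎

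*Proof of Lemma 3.* This is a standard property of the steady state [18, 20], and we include the argument. The ISG starts from zero and evolves by

$$S_t=M_t+(S_{t-1}\cap M_t^\perp).$$

Each element of $S_t$ is thus the last value of a partial flow that starts from zero. Values of flows consequently lie in $S_t^\perp$, and the rank is at most $\dim S_t^\perp/S_t=2(n-\dim S_t)$.

In the steady state $M_{t+1}\cap S_t^\perp\subseteq S_t$, since otherwise the dimension of the ISG would grow. Taking complements gives $S_t^\perp\subseteq M_{t+1}^\perp+S_t$. Representatives of a symplectic basis of $S_t^\perp/S_t$ can therefore be adjusted by stabilizers to commute with the next round. They then lie in $S_{t+1}^\perp$. Adding the partial flows of those stabilizers to the earlier values preserves Eq. (1).

Iterating gives arbitrarily long partial flows with canonical commutation relations. In a sufficiently long one, the tuple of values recurs after a whole number of periods. Repeating that stretch gives $2(n-\dim S_t)$ flows with the same relations. ∎

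## Appendix B: Logical Operators of the Parent Schedule

*Proof of Lemma 1.* For even $i$ and an outer $Z$ flow $y$, we define a parent flow $\Phi_iy$. Its basic value is the $Z$ operator on $y\times b_i$, using the current value of $y$. This is a union of even bonds, so it commutes with $\mathsf X_0$. When $y$ changes by a generator $h$ of class $r$, the basic value changes by $h\times b_i$, which is a sum of checks of $\mathsf Z_r$.

It remains to pass through the rounds $\mathsf X_r$ with $r\ge1$. There $y$ is constant and has even overlap with each $X$ generator $g$ of class $r$. For odd $i'$, the set $y\times b_i$ meets the cycle on $g\times b_{i'}$ in

$$|y\cap g|\,|b_i\cap b_{i'}|$$

qubits, an even number. Delete one fixed edge of this cycle. Any even set of its vertices is then a sum of the remaining edges in a unique, hence linear, way.

The edges in that sum are odd bonds and pairs of $\mathsf X_r$. Add the odd bonds among them during the preceding round $\mathsf Z_0$, and remove them during the following one. Do this for all $g$ and $i'$. During $\mathsf X_r$ the operator is then a union of measured pairs, so it commutes with the round. Each entry depends on at most $w$ entries of $y$, and each entry of $y$ affects $O(1)$ entries. Thus $\Phi_i$ is a lift. Exchanging the types and parities gives lifts $\Phi_{i'}$ of $X$ flows for odd $i'$.

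At the middle of the period (4), all lifted flows have their basic values. For $1\le i,i'\le2\ell-2$, the overlap $|b_i\cap b_{i'}|$ is odd exactly when $|i-i'|=1$. The products therefore have the form (7), with an invertible bidiagonal matrix of size $\ell-1$. This gives $k_0=(\ell-1)K$ logical qubits.

To exclude gauge qubits, consider arbitrary flows at the same time step. An $X$ flow commutes with $\mathsf Z_0$, so it is a union of odd bonds. Likewise, a $Z$ flow has the form $\sum_{i\text{ even}}y_i\times b_i$. Adding whole rings to it changes no product with an $X$ flow, so in computing the rank we may take $y_0=0$.

This operator commutes with the lifted detectors, whose values include $g\times b_{i'}$ for every $X$ generator $g$ and every odd $i'$. Hence $H_X(y_{i'-1}+y_{i'+1})=0$, and all $y_i$ lie in $\ker H_X$. The stabilizer part of each $y_i$ contributes a value of a lifted detector, which commutes with all flows. The pairing between $Z$ flows and $X$ flows therefore has rank at most $(\ell-1)K$. By Lemma 3, there are no gauge qubits. ∎

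## Appendix C: Conserved Operators at Period Three

*Proof of Lemma 4.* Define a multigraph $\Gamma$ whose vertices are the nonfrozen qubits and one extra vertex $\infty$. Its edges are the checks of one period that touch no frozen qubit. If a qubit sees one Pauli operator twice and another once, move its end of the exceptional check to $\infty$.

For $F\in C$, let $\varphi(F)$ be the set of checks whose single-qubit factors anticommute with $F$. For each check, either both factors do or neither does. Since $F\perp A$, no check at a frozen qubit belongs to $\varphi(F)$.

At a qubit that sees three different Pauli operators, the four possible factors of $F$ correspond bijectively to the even subsets of its three checks. At any other nonfrozen qubit, they correspond to the subsets containing both or neither of the two checks with the same factor. Even degree at $\infty$ follows from even degree elsewhere. Thus $\varphi$ maps $C$ onto the cycle space of $\Gamma$, with kernel $A\subseteq C_0$.

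A cycle of $r$ edges has a preimage of weight at most $r+1$. Call it *short* if $r\le d-2$. It suffices to show that the short cycles span a subspace of codimension at most $\Delta$.

Put $\lambda=(d-2)/(2\log_2(n+2))$. A *thread* is an open or closed path whose interior vertices have degree two. Apply the following moves for as long as possible.

1. Delete an edge of a short cycle.
2. Delete a vertex of degree at most one.
3. Delete the edges and interior vertices of a thread with more than $\lambda$ edges.

Suppose that a nonempty graph remains. It has minimum degree at least two and no short cycle, and all its threads have length at most $\lambda$. No component is a cycle, since $\lambda\le d-2$. Suppressing the vertices of degree two leaves a multigraph of minimum degree at least three on at most $n+1$ vertices.

If this multigraph has girth $g$ and $r=\lfloor(g-1)/2\rfloor$, a ball of radius $r$ contains at least $2^{r+1}-1$ vertices. Hence $g\le2r+2\le2\log_2(n+2)$. Restoring the threads gives a cycle of length at most $\lambda g\le d-2$, a contradiction.

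The moves therefore remove all of $\Gamma$. Move 1 lowers the cycle rank by one and supplies a short cycle independent of all those found later. Move 2 preserves the rank. Move 3 lowers it by at most one, and occurs at most $3n/(2\lambda)=\Delta$ times because $\Gamma$ has at most $3n/2$ edges. This proves the bound.

If two rounds coincide, $\Gamma$ consists of disjoint double edges, loops at $\infty$ and isolated vertices. Each double edge or loop has a preimage of weight $2<d$, so $C=C_0$. ∎
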